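# A short variational proof of the Duyckaerts–Merle scattering norm asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duyckaerts and Merle found the exact logarithmic rate at which the largest scattering norm for the focusing energy-critical wave equation diverges as the energy increases to that of the ground state. We give a short proof of their theorem in its full generality. The analysis of the linearized flow is replaced by one first-order differential inequality, which follows from the sharp Sobolev inequality and Taylor's formula. The argument needs no eigenfunction, no nondegeneracy of the ground state and no modulation theory.

## 1. Introduction

Let $N\in\{3,4,5\}$, $p=\frac{N+2}{N-2}$ and $q=\frac{2(N+1)}{N-2}$. We consider real-valued solutions of
$$
u_{tt}-\Delta u=|u|^{p-1}u,\qquad \vec u=(u,u_t)\in\mathcal H=\dot H^1(\mathbb R^N)\times L^2(\mathbb R^N). \tag{1.1}
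$$
We write $\|\cdot\|$ for the $L^2$ norm, and $\|(f,g)\|_{\mathcal H}^2=\|\nabla f\|^2+\|g\|^2$. The energy is
$$
E(f,g)=J(f)+\tfrac12\|g\|^2,\qquad J(f)=\tfrac12\|\nabla f\|^2-\tfrac1{p+1}\int|f|^{p+1}.
$$
The functional $J$ is $C^2$ on $\dot H^1$, and (1.1) reads $u_{tt}=-J'(u)$. The ground state
$$
W(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}
$$
solves $-\Delta W=W^p$, that is, $J'(W)=0$. Define $Q$ and $\omega>0$ by
$$
Q(h)=J''(W)(h,h)=\|\nabla h\|^2-p\int W^{p-1}h^2,\qquad -\omega^2=\inf_{h\in H^1,\ \|h\|=1}Q(h).
$$
The infimum is finite because $W\le1$. It is negative because $Q(W)<0$ and $H^1$ is dense in $\dot H^1$.

For $\varepsilon>0$, let $F_\varepsilon$ be the set of solutions with
$$
E(\vec u(0))\le J(W)-\varepsilon^2,\qquad \|\nabla u(0)\|<\|\nabla W\|.
$$
These solutions are global and scatter, by Kenig and Merle [KM]. Put
$$
S_u(I)=\int_I\int_{\mathbb R^N}|u|^q\,dx\,dt,\qquad \mathcal I_\varepsilon=\sup_{u\in F_\varepsilon}S_u(\mathbb R),\qquad A=\int_{\mathbb R^N} W^q\,dx .
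$$

**Theorem** (Duyckaerts–Merle [DM2, Theorem 1]).
$$
\lim_{\varepsilon\to0^+}\frac{\mathcal I_\varepsilon}{|\log\varepsilon|}=\frac{2A}{\omega}.
$$

### Previous work

To my knowledge, the only existing proof is that of [DM2]. It starts from a compactness argument, based on [KM], on the threshold classification [DM1] and on the profile decomposition [BG], which brings the solution close to $W$. Its main part is an exit-time estimate, obtained in four steps:

1. Split $u-W$ into the unstable eigenmode, $N+1$ zero modes and a remainder.
2. Impose orthogonality conditions by the implicit function theorem.
3. Control the remainder by the coercivity of $Q$, which rests on the nondegeneracy of $W$.
4. Show by a bootstrap that the unstable mode dominates all the others and grows at a rate close to $\omega$.

A second use of compactness then controls the solution after the exit time.

Ma [Ma] adapted this scheme to the intercritical Schrödinger equation. A spectral decomposition also underlies the ejection lemma of Krieger, Nakanishi and Schlag [KNS], and the effective bounds of Gómez and Krieger [GK] for the radial cubic Klein–Gordon equation.

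### What is new

The contribution of this paper is a simpler proof. Let $0<\mu<\omega$, and let $\phi\ge0$ be any $H^1$ function with $\|\phi\|=1$ and $Q(\phi)<-\mu^2$. We show that, while a solution $u\in F_\varepsilon$ is near $W$, the function $z=-\int u_t\phi$ satisfies
$$
z'\ \ge\ \mu\sqrt{\|u_t\|^2+2\varepsilon^2}. \tag{$\ast$}
$$
This inequality has two consequences.

- It gives $z'\ge\mu\|u_t\|$. So the trajectory is short in $L^2$, and the solution cannot drift along the family of ground states.
- It gives $z'\ge\mu\sqrt{z^2+2\varepsilon^2}$. So the whole passage near $W$, incoming and outgoing, lasts at most $\frac2\mu|\log\varepsilon|+O(1)$.

The matching lower bound follows from conservation of energy, the definition of $\omega$ and Gronwall's lemma. Steps 1–4 above disappear, and we never write down the linearized equation. No separate argument is needed after the exit time, because we cut the time axis according to the size of $S_u$.

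The background results, listed in Section 2, are also inputs of [DM2]. In the form used here they contain no rate and do not involve $\omega$. No result of [DM2] is quoted. We do not treat the Schrödinger analogue sketched in the last section of that paper.

Several ideas have classical sources. The potential well is that of Payne and Sattinger [PS]. Moving along a direction of concavity until a constraint is met, in order to make a bounded functional monotone, comes from the instability proofs of Shatah–Strauss [SS] and Grillakis–Shatah–Strauss [GSS]. The new point is that keeping both the quadratic Taylor term and the kinetic energy yields $(\ast)$, with the sharp constant. Deducing finite length from a gradient inequality goes back to Łojasiewicz [Lo].

## 2. Background and compactness

By *symmetries* we mean the maps $u\mapsto\pm\lambda^{(N-2)/2}u(\lambda t,\lambda x+y)$, with $\lambda>0$ and $y\in\mathbb R^N$, and the isometries of $\mathcal H$ that they induce. They preserve (1.1) and $E$. They also preserve $S_u$, $\|\nabla u\|$ and $\|u_t\|$, once time is rescaled accordingly. Let $\mathcal W\subset\mathcal H$ be the orbit of $(W,0)$.

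We use four published results.

**(A) Sharp Sobolev inequality** [Au, Ta]. For all $f\in\dot H^1$,
$$
\frac{\|f\|_{L^{p+1}}}{\|W\|_{L^{p+1}}}\le\frac{\|\nabla f\|}{\|\nabla W\|}.
$$

**(B) Cauchy theory** ([KM, §2], [DM1, §2.1]). Equation (1.1) is locally well posed in $\mathcal H$, and $E$ is conserved. Suppose that $\vec u_n(0)\to\vec u(0)$ in $\mathcal H$ and that $I$ is a compact interval in the lifespan of $u$. Then $u_n$ is defined on $I$ for large $n$, and $u_n\to u$ in $L^q(I\times\mathbb R^N)$.

**(C) Dynamics up to the threshold** ([KM, Theorem 1.1], [DM1, Theorems 1 and 2]; see also [DKM2, §4]). Let $u$ be a solution with $E(\vec u)\le J(W)$ and with $\|\nabla u\|\le\|\nabla W\|$ at some time. Then $u$ is global. If $E(\vec u)<J(W)$, then $S_u(\mathbb R)<\infty$. If $S_u(-\infty,0)=S_u(0,\infty)=\infty$, then $\vec u(0)\in\mathcal W$.

**(D) Profile decomposition** ([BG], [Bu]; see [DKM2, §3] and [DKM1, Proposition 2.3]). Let $u_n$ be global solutions with $\vec u_n(0)$ bounded in $\mathcal H$. Along a subsequence, there are free waves $V^j$, symmetries $g_n^j$ and times $s_n^j$, for $j\ge1$, such that for each $j$ either $s_n^j\equiv0$ or $s_n^j\to\pm\infty$, and for each $k$,
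$$
\begin{aligned}
\vec u_n(0)&=\sum_{j\le k}g_n^j\vec V^j(s_n^j)+R_n^k,\\
\|\vec u_n(0)\|_{\mathcal H}^2&=\sum_{j\le k}\|\vec V^j\|_{\mathcal H}^2+\|R_n^k\|_{\mathcal H}^2+o(1),\\
E(\vec u_n)&=\sum_{j\le k}E(\vec U^j)+E(R_n^k)+o(1).
\end{aligned}
$$
Here the nonlinear profile $U^j$ is the solution of (1.1) with $\|\vec U^j(s_n^j)-\vec V^j(s_n^j)\|_{\mathcal H}\to0$. If $s_n^j\to\pm\infty$, then $S_{U^j}$ is finite near $\pm\infty$ and $E(\vec U^j)=\frac12\|\vec V^j\|_{\mathcal H}^2$. If every $U^j$ is global with $S_{U^j}(0,\infty)<\infty$, then $\limsup_n S_{u_n}(0,\infty)<\infty$. The same holds for negative times.

Since $-\Delta W=W^p$, we have $\int W^{p+1}=\|\nabla W\|^2=NJ(W)$. If $\|\nabla f\|\le\|\nabla W\|$, then (A) gives $\int|f|^{p+1}\le\|\nabla f\|^2$. Hence
$$
E(f,g)\ge\tfrac1N\|(f,g)\|_{\mathcal H}^2\quad\text{if }\|\nabla f\|\le\|\nabla W\|. \tag{2.1}
$$
In particular,
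$$
J(f)\ge J(W)\quad\text{if }\|\nabla f\|=\|\nabla W\|. \tag{2.2}
$$
By conservation of energy, a solution $u\in F_\varepsilon$ never reaches this sphere. So (2.1) gives
$$
\|\vec u(t)\|_{\mathcal H}<\|\nabla W\|\quad\text{for all }t. \tag{2.3}
$$
Thus $F_\varepsilon$ is invariant under time translations as well as symmetries.

The next lemma is the usual Kenig–Merle compactness argument. A sequential version is sketched in [DM2, §2]. We give the proof in full.

**Lemma 1.** *For every $\eta>0$ there is $M>0$, independent of $\varepsilon$, with the following property. If $u\in F_\varepsilon$, $S_u(-\infty,t)\ge M$ and $S_u(t,\infty)\ge M$, then $\operatorname{dist}_{\mathcal H}(\vec u(t),\mathcal W)<\eta$.*

*Proof.* Suppose not. After time translations, there are $u_n\in F_{\varepsilon_n}$ with
$$
S_{u_n}(-\infty,0)\to\infty,\qquad S_{u_n}(0,\infty)\to\infty,\qquad \operatorname{dist}_{\mathcal H}(\vec u_n(0),\mathcal W)\ge\eta.
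$$
By (2.3) we may apply (D). Some profile is nonzero, since otherwise $S_{u_n}(0,\infty)$ would stay bounded. Take any $k$ such that $V^1,\dots,V^k$ are not all zero. By (2.3) and the expansion of the norm, $\|\vec V^j\|_{\mathcal H}\le\|\nabla W\|$ for $j\le k$, and $\|R_n^k\|_{\mathcal H}\le\|\nabla W\|$ for large $n$. Then (2.1) and the expansion of the energy give
$$
E(\vec U^j)\ge\tfrac1N\|\vec V^j\|_{\mathcal H}^2,\qquad
\sum_{j\le k}E(\vec U^j)+\tfrac1N\limsup_n\|R_n^k\|_{\mathcal H}^2\le J(W). \tag{2.4}
$$

Each $U^j$ satisfies the hypotheses of (C). The energy condition follows from (2.4). If $s_n^j\equiv0$, the gradient condition holds at time $0$. Otherwise it holds at time $s_n^j$ for large $n$, because $\|\vec V^j\|_{\mathcal H}^2=2E(\vec U^j)\le\frac2N\|\nabla W\|^2$. So every $U^j$ is global.

By (D), some $U^i$ has $S_{U^i}(0,\infty)=\infty$, and (C) forces $E(\vec U^i)=J(W)$. By (2.4), all the other profiles vanish and $R_n^i\to0$ in $\mathcal H$. Now (D) for negative times gives $S_{U^i}(-\infty,0)=\infty$. Therefore $s_n^i\equiv0$, and $\vec U^i(0)\in\mathcal W$ by (C). Thus $\vec u_n(0)=g_n^i\vec U^i(0)+o(1)$ approaches $\mathcal W$, a contradiction. ∎

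## 3. The inequality near $W$

Fix $0<\theta<\min\{\frac12,\omega,A\}$ and put $\mu=\omega-\theta$. By the definition of $\omega$, there is $\phi\in H^1$ with
$$
\|\phi\|=1,\qquad Q(\phi)<-\mu^2. \tag{3.1}
$$
Replacing $\phi$ by $|\phi|$, we may assume $\phi\ge0$. Then
$$
\int\nabla W\cdot\nabla\phi=\int W^p\phi>0. \tag{3.2}
$$

**Lemma 2.** *If $f$ is sufficiently close to $W$ in $\dot H^1$, $\|\nabla f\|<\|\nabla W\|$ and $J(f)\le J(W)$, then*
$$
J'(f)\phi\ \ge\ \mu\sqrt{2\big(J(W)-J(f)\big)}.
$$

*Proof.* By (3.1) and the continuity of $J''$, we have $J''(\cdot)(\phi,\phi)\le-\mu^2$ on an open ball $B\subset\dot H^1$ centered at $W$. Fix $s_0>0$ with $W+s_0\phi\in B$. By (3.2), $\|\nabla(W+s_0\phi)\|>\|\nabla W\|$.

For $f$ close enough to $W$, the segment from $f$ to $f+s_0\phi$ therefore lies in $B$, and $\|\nabla(f+s_0\phi)\|>\|\nabla W\|$. So $\|\nabla(f+s\phi)\|=\|\nabla W\|$ for some $s\in(0,s_0)$. By (2.2) and Taylor's formula,
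$$
J(W)\le J(f+s\phi)\le J(f)+s\,J'(f)\phi-\frac{\mu^2s^2}2 .
$$
Dividing by $s$ and using the arithmetic–geometric mean inequality, we get
$$
J'(f)\phi\ge\frac{J(W)-J(f)}s+\frac{\mu^2s}2\ge\mu\sqrt{2\big(J(W)-J(f)\big)}.\qquad∎
$$

We will use the weighted norm $[h]=\big(\int W^{p-1}h^2\big)^{1/2}$. It satisfies
$$
[h]\le\|h\|\qquad\text{and}\qquad[h]\le\|\nabla h\|. \tag{3.3}
$$
The first bound holds because $W\le1$. The second follows from Hölder's inequality and (A).

For $u\in F_\varepsilon$, write
$$
h=u-W,\qquad \vec h=(h,u_t),\qquad z(t)=-\int u_t(t)\,\phi\,dx .
$$
Then $|z|\le\|u_t\|$. Since $u_{tt}=-J'(u)$ in $C(\mathbb R;\dot H^{-1})$, the function $z$ is $C^1$, with $z'=J'(u)\phi$.

**Lemma 3.** *There is $r>0$, independent of $\varepsilon$, such that the following hold for every $u\in F_\varepsilon$ at every time $t$ with $\|\vec h(t)\|_{\mathcal H}\le r$:*
$$
z'\ge\mu\sqrt{\|u_t\|^2+2\varepsilon^2}, \tag{3.4}
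$$
$$
\|u_t\|^2+Q(h)\le\theta\|\nabla h\|^2, \tag{3.5}
$$
$$
\|\vec h\|_{\mathcal H}\le4[h]. \tag{3.6}
$$
*Moreover, if $\|\vec h\|_{\mathcal H}\le r$ throughout $[a,b]$, then*
$$
(A-\theta)(b-a-1)\le S_u(a,b)\le(A+\theta)(b-a+1). \tag{3.7}
$$

*Proof.* Conservation of energy gives
$$
2\big(J(W)-J(u(t))\big)\ge\|u_t(t)\|^2+2\varepsilon^2 .
$$
Together with (2.3) and Lemma 2, this yields (3.4) for small $r$. Together with the expansion $2\big(J(W+h)-J(W)\big)=Q(h)+o(\|\nabla h\|^2)$, it yields (3.5).

The left side of (3.5) equals $\|\vec h\|_{\mathcal H}^2-p[h]^2$. Since $\theta\le\frac12$ and $p\le5$, we get $\|\vec h\|_{\mathcal H}^2\le10[h]^2$, which implies (3.6).

Finally, $S_W(0,1)=A$. By (B) and time translation, if $r$ is small then $\|\vec h(t)\|_{\mathcal H}\le r$ implies $|S_u(t,t+1)-A|\le\theta$. Summing over consecutive unit intervals gives (3.7). ∎

## 4. Proof of the theorem

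We keep $\theta,\mu,\phi$ and $r$ as in Section 3. None of them depends on $\varepsilon$.

### Upper bound

Choose $\eta>0$ with $4\eta(1+2/\mu)<r$, and let $M$ be given by Lemma 1. Let $u\in F_\varepsilon$. We claim that
$$
S_u(\mathbb R)\le2M+(A+\theta)\Big(1+\frac2\mu\operatorname{arsinh}\frac{\eta}{\sqrt2\,\varepsilon}\Big). \tag{4.1}
$$

By (C), $S_u(\mathbb R)$ is finite, and we may assume that it exceeds $2M$. Choose $a<b$ with
$$
S_u(-\infty,a)=S_u(b,\infty)=M .
$$
By Lemma 1, $\operatorname{dist}_{\mathcal H}(\vec u(t),\mathcal W)<\eta$ for every $t\in[a,b]$. Applying one fixed symmetry to $u$, and rescaling $a$ and $b$ accordingly, we may also assume $\|\vec h(a)\|_{\mathcal H}<\eta$. Elements of $\mathcal W$ have zero velocity, so
$$
|z|\le\|u_t\|<\eta\quad\text{on }[a,b].
$$

We first check that $\|\vec h\|_{\mathcal H}<r$ on all of $[a,b]$. If not, let $c\in(a,b]$ be the first time with $\|\vec h(c)\|_{\mathcal H}=r$. By (3.4),
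$$
\|h(c)-h(a)\|\le\int_a^c\|u_t\|\,dt\le\frac{z(c)-z(a)}\mu\le\frac{2\eta}\mu .
$$
Here $h(c)-h(a)=\int_a^cu_t\,dt$ belongs to $L^2$, even if $h(a)$ does not. By (3.6) and (3.3),
$$
r\le4[h(c)]\le4\big(\|\nabla h(a)\|+\|h(c)-h(a)\|\big)\le4\eta(1+2/\mu)<r,
$$
a contradiction.

So (3.4) holds throughout $[a,b]$, and gives $z'\ge\mu\sqrt{z^2+2\varepsilon^2}$ there. Integrating,
$$
\mu(b-a)\le\int_{-\eta}^{\eta}\frac{d\zeta}{\sqrt{\zeta^2+2\varepsilon^2}}=2\operatorname{arsinh}\frac\eta{\sqrt2\,\varepsilon}.
$$
With (3.7), this proves (4.1). Since $\operatorname{arsinh}x=\log x+O(1)$ as $x\to\infty$, we conclude that
$$
\limsup_{\varepsilon\to0^+}\frac{\mathcal I_\varepsilon}{|\log\varepsilon|}\le\frac{2(A+\theta)}{\omega-\theta}. \tag{4.2}
$$

### Lower bound

Put $K=2/\mu$, and let $u$ be the solution with data $(W-K\varepsilon\phi,0)$. For all small $\varepsilon$, (3.2) gives $\|\nabla u(0)\|<\|\nabla W\|$, and (3.1) gives
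$$
E(\vec u)=J(W)+\tfrac12K^2\varepsilon^2Q(\phi)+o(\varepsilon^2)\le J(W)-\varepsilon^2 .
$$
So for small $\varepsilon$ we have $u\in F_\varepsilon$, and also $\|\vec h(0)\|_{\mathcal H}<r$. Let $T>0$ be the first time with $\|\vec h(T)\|_{\mathcal H}=r$. It exists by (3.7), because $S_u(\mathbb R)<\infty$.

The function $h(t)=-K\varepsilon\phi+\int_0^tu_t(s)\,ds$ belongs to $L^2$, hence to $H^1$. Thus $-Q(h)\le\omega^2\|h\|^2$, by the definition of $\omega$. On $[0,T]$, (3.6) and (3.3) give $\|\vec h\|_{\mathcal H}\le4\|h\|$, and then (3.5) gives
$$
\|h_t\|^2\le-Q(h)+\theta\|\nabla h\|^2\le\nu^2\|h\|^2,\qquad \nu=\sqrt{\omega^2+16\theta}.
$$
By Gronwall's lemma,
$$
r\le4\|h(T)\|\le4K\varepsilon\,e^{\nu T},\qquad\text{so}\qquad T\ge\frac1\nu\log\frac r{4K\varepsilon}.
$$
Since $u_t(0)=0$, the solution is even in time. Applying (3.7) on $[-T,T]$ gives $\mathcal I_\varepsilon\ge(A-\theta)(2T-1)$. Hence
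$$
\liminf_{\varepsilon\to0^+}\frac{\mathcal I_\varepsilon}{|\log\varepsilon|}\ge\frac{2(A-\theta)}{\sqrt{\omega^2+16\theta}}. \tag{4.3}
$$

Letting $\theta\to0$ in (4.2) and (4.3) proves the theorem. ∎
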